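# Sharp bounds and monotonic growth of the critical frequency of a superfluid necklace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments and simulations indicate that a ring superfluid withstands faster rotation when more barriers are placed along the ring. We prove this for the one-dimensional Gross-Pitaevskii equation, without assuming well-separated barriers or a particular transport regime. For $n$ identical symmetric barriers and coupling $g>0$, the critical frequency obeys $n/2\le\omega_c\le\sqrt{n^2/4+g/2\pi}$, and both bounds are optimal for every $n$ and $g$. For a fixed barrier profile, $\omega_c$ is strictly increasing in $n$. An exact slope formula shows that the usual estimate, the critical phase jump divided by $2\pi$, is a lower bound. Finally, in any potential with $n$ peaks, ordered or disordered, no energetically stable flow exists above $\sqrt{g/2\pi}+n/4+1$. The coefficient $1/4$ is optimal.

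## I. Introduction

Annular Bose-Einstein condensates carry long-lived quantized currents [1], which a weak link can change through phase slips [2]. Recent experiments found that the largest persistent circulation grows with the number $n$ of tunneling barriers [3] or localized impurities [4].

Nesti and Pezzè [5] studied this effect with the one-dimensional Gross-Pitaevskii equation (GPE). They computed the frequency $\omega_c$ at which the stationary flow merges with an excited state and disappears, and found a monotonic, nearly linear growth with $n$. Their explanation assumes well-separated barriers and relies on the numerical observation that the critical phase jump $\delta\phi_c$ hardly depends on $n$. It gives the slope $\delta\phi_c/2\pi$, or $1/4$ if $\delta\phi_c\approx\pi/2$.

Related results concern limiting cases or specific potentials. Discrete models of junction rings give the stability threshold $n/4$ [6,7]. In lattice language, $\omega_c$ is the edge of the swallowtail loop of the lowest band, whose weak-lattice limit is known [8,9]. Instabilities that precede this edge have been computed for sinusoidal and Kronig-Penney lattices [9–11]. For an obstacle on an infinite line, there is an exact solution for a point barrier [12], and there are existence and nonexistence theorems for general ones [13,14].

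Here we obtain three results that hold at every barrier height and interaction strength. Theorem 1 gives the optimal bounds on $\omega_c$ in terms of $n$ and $g$. Theorem 2 proves the monotonic growth observed in Ref. [5] and bounds its slope from below. Theorem 3 limits the stabilization that any irregular or disordered potential can provide.

The method is to use the condensate phase as the spatial coordinate. This is a classical Liouville transformation, and we combine it with standard Sturm and Prüfer arguments [15]. No numerical input is used.

## II. Superfluid necklace

In the units of Ref. [5], the GPE in the frame of the barriers is

$$
i\partial_t\Psi=\left[-\tfrac12\partial_\theta^2+i\Omega\,\partial_\theta+V(\theta)+g|\Psi|^2\right]\Psi ,\tag{1}
$$

with $\int_0^{2\pi}|\Psi|^2d\theta=1$, $g>0$ and $V$ bounded. The sound speed of the empty ring is $c=\sqrt{g/2\pi}$.

Consider a stationary state without nodes, with density $\rho=a^2$ and winding number $\nu$. Its velocity relative to the barriers is $u=J/\rho$, where the current $J$ is constant. The effective frequency $\omega=\nu-\Omega$, taken positive, satisfies $\int_0^{2\pi}u\,d\theta=2\pi\omega$. Equivalently, $J=\omega f_s/2\pi$, where $f_s=(2\pi)^2/\int\rho^{-1}d\theta\le1$ is Leggett's superfluid fraction [16]. After absorbing $\Omega^2/2$ into the chemical potential,

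$$
\mu=-\frac{a_{\theta\theta}}{2a}+\frac{u^2}{2}+V+g\rho .\tag{2}
$$

With $\varphi=\int_0^\theta u\,d\theta$, the function $\Phi=ae^{i\varphi}$ solves $h\Phi=\mu\Phi$, where $h=-\frac12\partial_\theta^2+V+g\rho$.

We now take $\varphi$ as the coordinate. Primes denote $d/d\varphi$, and $\langle\cdot\rangle$ is the average over $\varphi$. Define

$$
r=\frac{(gJ)^{1/3}}{u},\qquad \mathcal L=-\frac14\partial_\varphi^2+r^3-1 .\tag{3}
$$

The function $r$ is proportional to $\rho$. Since $r^3=g\rho/u^2$, the flow is locally supersonic where $r<1$.

Equation (2) becomes $\mu=uu''/4-u'^2/8+u^2/2+V+gJ/u$. Differentiating gives

$$
\mathcal L\,u'=V'/u ,\tag{4}
$$

where $V'$ is a measure if $V$ has jumps. The length of the ring and the normalization give $\langle1/u\rangle=1/\omega$ and $J\langle1/u^2\rangle=1/(2\pi\omega)$. Hence

$$
\langle r\rangle\langle r^2\rangle=c^2/\omega^2 .\tag{5}
$$

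Perturb the density by $\rho\eta$ and the phase by $\chi$. The second variation of the energy is

$$
\int\left[\tfrac14\rho\eta_\theta^2+g\rho^2\eta^2+2J\eta\chi_\theta+\rho\chi_\theta^2\right]d\theta=J\int\left[\eta\mathcal L\eta+(\chi'+\eta)^2\right]d\varphi .
$$

Minimizing over periodic $\chi$ leaves a positive multiple of

$$
Q(\eta)=\langle\eta\mathcal L\eta\rangle+\langle\eta\rangle^2,\qquad\text{with }\ \langle r^2\eta\rangle=0 .\tag{6}
$$

The constraint fixes the particle number. We call a state *energetically stable* if $Q\ge0$ for all such $\eta$ on the ring. The null vectors of $Q$ are the solutions of Eq. (2) linearized at fixed $\omega$:

$$
\mathcal L\eta=\frac{\delta\mu}{(gJ)^{2/3}}\,r^2-\frac{\delta J}{J},\qquad\langle\eta\rangle=\frac{\delta J}{J},\qquad\langle r^2\eta\rangle=0 .\tag{7}
$$

Two estimates will be used repeatedly. First, if $\mathcal L$ has $N$ negative Dirichlet eigenvalues on an interval $I$, then

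$$
\int_I(1-r^3)\,d\varphi\le\frac\pi2\,(N+1).\tag{8}
$$

To see this, solve $\mathcal Ly=0$ with $y=R\sin\vartheta$, $y'=2R\cos\vartheta$ and $\vartheta=0$ at the left end. Then $\vartheta'=2-2r^3\sin^2\vartheta\ge2(1-r^3)$. Sturm's oscillation theorem gives $\vartheta\le(N+1)\pi$ at the right end, which proves Eq. (8).

Second, $\min(r^3,1)$ is bounded by both $r$ and $r^{3/2}$. Since $\int r^{3/2}d\varphi=\int\sqrt{g\rho}\,d\theta\le2\pi c$, integration over the ring gives

$$
\int\min(r^3,1)\,d\varphi\le2\pi\min\{c,(gJ)^{1/3}\}.\tag{9}
$$

## III. Clean necklace

Let $V$ be even with period $2\pi/n$. On the half cell $0<\theta<L=\pi/n$, let it be nonincreasing and nonconstant. This includes square, triangular and truncated Gaussian or Lorentzian barriers. A state is *symmetric* if $\rho$ is even and has the same period. In the phase coordinate the half cell is $[0,\ell]$, with $\ell=\omega L$.

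We call a symmetric nodeless state *regular* if $\rho$ is nondecreasing on the half cell, as are the ground and excited profiles of Ref. [5]. **We define $\omega_c$ as the supremum of the frequencies at which a regular state exists.**

**Lemma 1.** *A symmetric nodeless state is regular if and only if $\mathcal L$ is positive definite on $[0,\ell]$ with Dirichlet conditions. In that case $u'<0$ on $(0,\ell)$.*

*Proof.* The function $p=-u'$ vanishes at both ends. By Eq. (4), $\mathcal Lp$ is a nonnegative, nonzero measure. If $p\ge0$, pairing with the lowest Dirichlet eigenfunction shows that its eigenvalue is positive. Conversely, a positive definite $\mathcal L$ has a positive Green's function, so $p>0$. ∎

Regularity is therefore preserved under small changes of the state. Moreover, $Q=\langle\eta\mathcal L\eta\rangle$ for odd $\eta$. Hence every symmetric state with $Q>0$ for cell-periodic perturbations is regular.

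### A. Bounds on the critical frequency

**Theorem 1.** *For every such potential,*

$$
\frac n2\le\omega_c\le\sqrt{\frac{n^2}{4}+\frac{g}{2\pi}} .\tag{10}
$$

*Each regular state also satisfies*

$$
\omega\le\frac n2+(gJ)^{1/3}.\tag{11}
$$

*For square barriers of fixed width, $\omega_c$ tends to the upper bound in Eq. (10) as the height $V_0\to0$, and to the lower bound as $V_0\to\infty$.*

*Lower bound.* For $0<\omega<n/2$, minimize the energy over normalized functions with $\Phi(\theta+2L)=e^{2i\omega L}\Phi(\theta)$ and $\Phi(-\theta)=\overline{\Phi(\theta)}$. The minimizer solves the real linear equation $h\Phi=\mu\Phi$. If it had a node, it would be a multiple of a real function. This is impossible because $0<2\omega L<\pi$.

Its phase advance over the half cell equals $\omega L$ modulo $\pi$. At fixed density the flow energy is proportional to the square of this advance, so the advance is exactly $\omega L<\pi/2$. The lowest Dirichlet eigenvalue of $\mathcal L$ then exceeds $\pi^2/(4\ell^2)-1>0$, and Lemma 1 shows that the state is regular.

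*Equation (11).* For a regular state, the supersonic part of each half cell is an interval with $N=0$. Summing Eq. (8) over the $2n$ half cells and adding Eq. (9) gives $2\pi\omega\le n\pi+2\pi(gJ)^{1/3}$.

*Upper bound.* For a regular state, set

$$
x=\pi\varphi/\ell,\qquad s=1/r,\qquad p=-s_x>0,\qquad\kappa=1-\frac{n^2}{4\omega^2}.
$$

Equation (4) gives $(1-\kappa)(p_{xx}+p)\le(r^3-\kappa)p$. Multiplying by $\sin x$ and integrating from $0$,

$$
(1-\kappa)\sin^2x\;\frac{d}{dx}\frac{p}{\sin x}\le F(x)\equiv\int_0^x(r^3-\kappa)\,p\sin x\,dx .\tag{12}
$$

The left side vanishes at $x=\pi$, so $F(\pi)\ge0$.

Suppose that $\omega^2>n^2/4+c^2$. By Eq. (5), $\kappa>\langle r\rangle\langle r^2\rangle\ge r(0)^3$. Thus $F$ is negative for small $x$ and has a first zero $x_1\in(0,\pi]$. By Eq. (12), $p/\sin x=ds/d(\cos x)$ decreases on $(0,x_1)$. The truncated profile $\tilde s(x)=s(\min\{x,x_1\})$ is therefore a convex nondecreasing function of $\cos x$.

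Appendix A shows that any such profile, with $\tilde p=-\tilde s_x$, satisfies

$$
\langle\tilde s^{-3}\,\tilde p\sin x\rangle\le\langle\tilde s^{-1}\rangle\langle\tilde s^{-2}\rangle\,\langle\tilde p\sin x\rangle .\tag{13}
$$

Since $F(x_1)=0$, the left side equals $\kappa\langle\tilde p\sin x\rangle$. Since $\tilde s\ge s$, we obtain $\kappa\le\langle r\rangle\langle r^2\rangle$, a contradiction.

*Optimality.* For $V=0$, the uniform state has $r^3=c^2/\omega^2$. The lowest eigenvalue of $Q$ on cell-periodic perturbations is then $(n^2/4+c^2)/\omega^2-1$. At any $\omega$ below the upper bound this is positive. By the implicit function theorem, the state continues to a regular state for small $V_0$.

For $V_0\to\infty$, Appendix C gives $J=O(1/V_0)$ uniformly over regular states. Equation (11) then gives $\omega_c=n/2+O(V_0^{-1/3})$. ∎

Equation (10) implies $0\le\omega_c-n/2\le c^2/n$, whatever the barrier profile. The law $\omega_c\approx\omega_0+n/4$ of Ref. [5], with constant $\omega_0$, therefore cannot hold beyond $n=4\omega_0$.

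### B. Growth with the number of barriers

Now repeat $n$ times a fixed barrier supported in $|\theta|\le\sigma$, with $n<\pi/\sigma$. The half-cell problem makes sense for real $n$, with mean density $1/2\pi$. Let $\rho_b$ and $u_b$ be the density and velocity at $\theta=L$, midway between two barriers. The phase jump of Ref. [5] is then $\delta\phi=2\pi(\omega-u_b)/n$.

**Theorem 2.** *At fixed $g$ and barrier profile, $\omega_c(n)$ is strictly increasing on $1\le n<\pi/\sigma$. If $\omega_c>n/2$, a regular state exists at $\omega_c$, and its phase jump and superfluid fraction satisfy*

$$
\frac{d\omega_c}{dn}>\frac{\delta\phi_c}{2\pi}\ge(1-f_s)\,\frac{\omega_c}{n}.\tag{14}
$$

*If $\omega_c=n/2$, then $d\omega_c/dn\ge1/2$. Here $d/dn$ is the lower right derivative.*

The proof rests on the shape of the zero mode, which is established in Appendix B.

**Lemma 2.** *Suppose that Eq. (7) has a nonzero even, cell-periodic solution at a regular state. Then this solution is unique up to a factor, and $Q\ge0$ for cell-periodic perturbations. With a suitable choice of sign, $\eta$ changes sign once on $[0,\ell]$, with $\eta(0)<0<\eta(\ell)$, and $\delta J<0<\delta\mu$.*

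*Proof of Theorem 2.* Let $\omega_c>n/2$. By Appendix C, a regular state exists at $\omega_c$. It must have a zero mode, since otherwise it could be continued to larger $\omega$. Lemma 2 therefore applies.

Symmetric states are the stationary points, with respect to $(a,\mu,J)$, of

$$
S=\int_0^L\left[\frac{a_\theta^2}{2}+(V-\mu)a^2+\frac g2a^4-\frac{J^2}{2a^2}\right]d\theta+L\left(\frac{\mu}{2\pi}+J\omega\right).\tag{15}
$$

The Hessian of $S$ has a one-dimensional kernel. Let $\delta$ denote the variation along it. Then $\delta(\partial_\omega S)=L\,\delta J\ne0$.

Let $\alpha$ be any parameter on which $S$ depends smoothly. We apply the implicit function theorem with $\omega$ as an unknown and the amplitude along the kernel held fixed. This gives a smooth curve of regular states through the critical one. Projecting the differentiated equations onto the kernel yields

$$
L\,\delta J\,\frac{d\omega}{d\alpha}=-\,\delta(\partial_\alpha S).\tag{16}
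$$

To vary $L$, we stretch only the barrier-free interval $(\sigma,L)$. Then $\partial_LS$ is $\mu/2\pi+J\omega$ plus the mean over this interval of

$$
-\frac{a_\theta^2}{2}-\mu a^2+\frac g2a^4-\frac{J^2}{2a^2}.
$$

This expression is a first integral of Eq. (2) there. Its variation is therefore also constant and can be evaluated at $\theta=L$:

$$
\delta(\partial_LS)=(\omega-u_b)\,\delta J-\left(\rho_b-\frac1{2\pi}\right)\delta\mu-P\,\delta\rho_b .
$$

Here $P=\mu-g\rho_b-u_b^2/2=-a_{\theta\theta}(L)/2a(L)$. Since the density is maximal at $L$, we have $P\ge0$ and $\rho_b>1/2\pi$. Using $n\,d/dn=-L\,d/dL$, Eq. (16) gives the exact slope of the curve:

$$
\frac{d\omega}{dn}=\frac{\delta\phi_c}{2\pi}+\frac{(\rho_b-1/2\pi)\,\delta\mu+P\,\delta\rho_b}{n\,|\delta J|}.\tag{17}
$$

The last term is positive by Lemma 2. Since $\omega_c(n)$ lies on or above the curve, the first inequality in Eq. (14) follows. The second follows from $u_b=J/\rho_b\le2\pi J=f_s\omega$.

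If $\omega_c=n/2$, the lower bound in Eq. (10) gives a slope of at least $1/2$. In both cases $\omega_c$ increases strictly to the right of $n$.

Finally, $\omega_c$ is upper semicontinuous (Appendix C), so it attains a maximum on every closed interval. This maximum can only lie at the right endpoint, which proves strict monotonicity. ∎

The first term of Eq. (17) is the estimate of Ref. [5]. The second accounts for the changes in bulk density and quantum pressure as the barriers approach each other.

The same argument applies to the height $V_0$ of a potential $V=V_0U$, and to the coupling $g$. The variation $\delta\rho=\rho\eta$ has zero integral and changes sign once, from negative to positive. Since $U$ is nonincreasing and $\rho$ is increasing,

$$
\delta(\partial_{V_0}S)=\int_0^LU\,\delta\rho\,d\theta<0,\qquad\delta(\partial_gS)=\int_0^L\rho\,\delta\rho\,d\theta>0 .
$$

Equation (16) and upper semicontinuity then show that **$\omega_c$ is nonincreasing in $V_0$ and nondecreasing in $g$.**

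### C. Comparison with the Landau criterion

The Bogoliubov mode of the empty ring with angular momentum $k$ has phase velocity $\sqrt{c^2+k^2/4}$. The upper bound in Eq. (10) is this velocity for $k=n$, the lowest mode with the period of the necklace. It is the known weak-lattice value of the loop edge [8,9], and Theorem 1 shows that no barrier of finite strength exceeds it. In particular, a single symmetric barrier can never raise $\omega_c$ above the Landau value $\sqrt{c^2+1/4}$.

For $n\ge2$, perturbations that break the periodicity can destabilize the flow below $\omega_c$ [9–11]. The next section takes all perturbations into account.

## IV. Dirty necklace

### A. Arbitrary barriers and speckle disorder

We say that $V$ has *at most $n$ peaks* if $n$ points, called peaks, divide the ring into arcs on each of which $V$ is first nonincreasing and then nondecreasing. This covers barriers of arbitrary heights, widths and positions. It also covers speckle disorder, with each local maximum counted as a peak.

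**Theorem 3.** *If $V$ has at most $n$ peaks, every energetically stable nodeless state satisfies*

$$
\omega\le\frac n4+1+\min\{c,(gJ)^{1/3}\}.\tag{18}
$$

*For every $n$ and $g$, the supremum of $\omega$ over all such potentials and states is at least $\max\{n/4,c\}$.*

*Proof.* By Eq. (6), $\mathcal L$ is nonnegative on the subspace $\langle\eta\rangle=\langle r^2\eta\rangle=0$, which has codimension at most two. Any family of disjoint arcs therefore carries at most two negative Dirichlet eigenvalues in total. If the whole ring is supersonic, we cut it at one point, and Eq. (8) gives $\omega\le3/4+\min\{c,(gJ)^{1/3}\}$ after adding Eq. (9).

Otherwise, let $I_j$ be the connected components of $\{r<1\}$. Extend each one to the left while $u'>0$ and to the right while $u'<0$. The resulting open arcs $\hat I_j$ are disjoint. Each contains a component $H_1$ of $\{u'>0\}$, followed by a component $H_2$ of $\{u'<0\}$. Let $N_j$ be the number of negative Dirichlet eigenvalues on $\hat I_j$, so that $\sum_jN_j\le2$.

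Suppose that $\hat I_j$ contains no peak. Then $V$ is nonincreasing on $H_1$ or nondecreasing on $H_2$. Let $y=u'$ on the interval $H$ for which this holds, and $y=0$ elsewhere. Equation (4) gives

$$
\int y\,\mathcal Ly\,d\varphi=\int_H\frac{u'}{u}\,dV\le0 .
$$

Since $y$ vanishes on part of $\hat I_j$, it is not the Dirichlet ground state. Hence $N_j\ge1$.

There are thus at most $n$ arcs with a peak and at most two without one. Applying Eq. (8) to each $I_j\subset\hat I_j$,

$$
\int(1-r^3)_+\,d\varphi\le\frac\pi2\sum_j(N_j+1)\le\frac\pi2\,(n+4).
$$

Adding Eq. (9) proves Eq. (18).

The empty ring is stable up to $\sqrt{c^2+1/4}$, so the supremum is at least $c$. To reach $n/4$, take a regular state of the clean necklace. The positive ground state $\eta$ of $\mathcal L$ on the ring is symmetric, so it suffices to work on $[0,\ell]$. Let $\eta_0=\min\eta$ and

$$
M=\int_0^\ell r^3\,d\varphi=\frac gJ\int_0^L\rho^2\,d\theta\ge\frac{gL}{4\pi^2J}.
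$$

Because $\eta-\eta_0$ has a zero, Poincaré's inequality gives $\|\eta\|\le(2\ell/\pi)\|\eta'\|+\eta_0\sqrt\ell$ in $L^2(0,\ell)$. By the Cauchy-Schwarz inequality,

$$
\|\eta\|^2\le\left(\frac{16\omega^2}{n^2}+\frac{f_s\,\omega^2}{c^2}\right)\int_0^\ell\left(\tfrac14\eta'^2+r^3\eta^2\right)d\varphi .\tag{19}
$$

For square barriers, $f_s\to0$ as $V_0\to\infty$ (Appendix C). At any fixed $\omega<n/4$, the prefactor in Eq. (19) eventually falls below one. Then $\mathcal L>0$ and the state is energetically stable. ∎

The two slopes thus belong to different thresholds. The existence threshold $\omega_c$ grows as $n/2$, whereas the best achievable threshold for energetic stability grows as $n/4$. In a clean necklace with $n>4(c+1)$, all nodeless states with $c+n/4+1<\omega<n/2$ are saddle points of the energy.

### B. A background between the barriers

Reference [5] found that a speckle background of amplitude $V_{\rm dis}$ raises $\omega_c$, with a maximum near $V_{\rm dis}\approx V_0$. It attributed the rise to additional effective barriers. Section III B shows that a flat background already produces this shape.

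Place the constant $V_{\rm dis}$ between square barriers of height $V_0$. Only the contrast $V_0-V_{\rm dis}$ matters, so $\omega_c$ is nondecreasing for $V_{\rm dis}<V_0$. As $V_{\rm dis}\to V_0$, it approaches the largest value allowed by Eq. (10). For $V_{\rm dis}>V_0$, the gaps act as barriers and $\omega_c$ is nonincreasing. A maximum at $V_{\rm dis}=V_0$ therefore does not require an increase in the number of barriers.

## V. Conclusions

The growth of the critical frequency with the number of barriers is an exact property of the one-dimensional GPE. It holds for every symmetric single-peaked barrier of finite width, until neighboring barriers touch. Its slope obeys Eq. (14), and its range is given optimally by Eq. (10). For irregular potentials, Eq. (18) bounds the gain in energetic stability by one quarter of a circulation quantum per peak, up to an additive constant.

Our $\omega_c$ is the largest frequency at which a regular state exists. We have not shown that the branch starting at $\omega=0$ reaches it without an intermediate fold. We also do not determine the Bogoliubov spectrum or the soliton dynamics, or prove that a random background raises the threshold. Extensions to rings of finite width, where vortices can enter, remain open.

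## Appendix

### A. Proof of the averaging inequality

We drop the tildes in Eq. (13). Let $s>0$ be a nonconstant, convex, nondecreasing function of $z=\cos x$, with averages taken over $x\in[0,\pi]$. Define

$$
s_-=\min s,\qquad y=s-s_-,\qquad B=\langle y\rangle,\qquad G(t)=(s_-+t)^{-3},\qquad\Gamma(t)=\int_0^tG .
$$

Integration by parts gives $\langle s^{-3}p\sin x\rangle=\langle z\,\Gamma(y)\rangle$ and $\langle p\sin x\rangle=\langle zy\rangle$.

For $0\le z\le1$, write $y(\pm z)=e\pm o$, so that $0\le o\le e$. Convexity makes $e$ nondecreasing in $z$. Monotonicity makes $o/e$ nondecreasing wherever $e>0$.

Since $G$ is convex, its mean on $[e-o,e+o]$ is at most its mean on $[0,2e]$. The latter is $\bar G(e)=\Gamma(2e)/2e$, a nonincreasing function. With $\langle\cdot\rangle_+$ the average over $x\in[0,\pi/2]$,

$$
\langle z\Gamma(y)\rangle\le\langle z\,o\,\bar G(e)\rangle_+\le\langle zo\rangle_+\frac{\langle e\bar G(e)\rangle_+}{\langle e\rangle_+}\le\langle zy\rangle\,\bar G(B).
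$$

The second step is Chebyshev's inequality for the oppositely ordered functions $zo/e$ and $\bar G(e)$, with weight $e$. The third is Jensen's inequality for the concave function $\Gamma$, with $\langle e\rangle_+=B$.

Let $A=s_-+B$ and $s_0=A+Bz$. Direct integration gives

$$
\bar G(B)=\frac{A}{(A^2-B^2)^2}=\langle s_0^{-1}\rangle\langle s_0^{-2}\rangle .
$$

The difference $s-s_0$ is convex, has zero mean and vanishes at $z=-1$. It is therefore nonpositive below some $z_*$ and nonnegative above it. For any smooth convex function $f$,

$$
f(s)-f(s_0)\ge f'(s_0)\,(s-s_0)\ge f'\big(s_0(z_*)\big)\,(s-s_0).
$$

Averaging gives $\langle f(s)\rangle\ge\langle f(s_0)\rangle$. The choices $f=s^{-1}$ and $f=s^{-2}$ complete the proof.

### B. Shape of the zero mode

We prove Lemma 2. Odd perturbations have $Q>0$ by Lemma 1. We therefore consider even ones, restricted to $[0,\ell]$, where $r$ is strictly increasing.

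**Step 1: $Q>0$ if $\eta(0)=0$.** It suffices to show that $\langle\eta\mathcal L\eta\rangle>0$ for nonzero $\eta$ with $\eta(0)=0$ and $\langle r^2\eta\rangle=0$. Suppose instead that the minimal Rayleigh quotient is $\tau\le0$. A minimizer solves

$$
(\mathcal L-\tau)\eta=mr^2,\qquad\eta(0)=\eta'(\ell)=0,
$$

and we choose its sign so that $m\ge0$. The operator $\mathcal L-\tau$ is Dirichlet positive on every subinterval.

Let $\varphi_0$ be the last zero of $\eta$. The maximum principle gives $\eta\ge0$ on $[0,\varphi_0]$. The constraint then forces $0<\varphi_0<\ell$ and $\eta<0$ on $(\varphi_0,\ell]$. The strong maximum principle gives $m>0$, $\eta>0$ on $(0,\varphi_0)$, and $\eta'(\varphi_0)<0$.

On $[\varphi_0,\ell]$, the function $y=-\eta$ has negative energy:

$$
\int y(\mathcal L-\tau)y\,d\varphi=-m\int r^2y\,d\varphi<0 .
$$

Its decreasing rearrangement vanishes at $\ell$. Rearrangement preserves $\int y^2$ and increases neither $\int y'^2$ nor $\int r^3y^2$ [17], so the energy stays negative.

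If $\varphi_0\ge\ell/2$, reflect the rearranged function about $\varphi_0$. The reflected half sees smaller values of $r$. We obtain a Dirichlet function of negative energy on $[2\varphi_0-\ell,\ell]$, which is impossible. Hence $\varphi_0<\ell/2$.

For $0\le t\le\varphi_0$, let $y_\pm(t)=\mp\eta(\varphi_0\pm t)\ge0$ and $r_\pm=r(\varphi_0\pm t)$. With dots denoting $d/dt$,

$$
\frac{d}{dt}(\dot y_+y_--y_+\dot y_-)=4\left[(r_+^3-r_-^3)\,y_+y_-+mr_+^2y_-+mr_-^2y_+\right]\ge0 .
$$

Thus $y_+/y_-$ is nondecreasing from its initial value $1$. Since $r_+>r_-$ for $t>0$, this gives $\langle r^2\eta\rangle<0$, a contradiction.

Every two-dimensional space contains a nonzero function with $\eta(0)=0$. So $Q$ cannot be nonpositive on such a space. If a null vector exists, it is therefore unique up to a factor, and $Q\ge0$.

**Step 2: one sign change.** For $0\le\epsilon\le1$, let $r_\epsilon=1-\epsilon+\epsilon r$, and consider

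$$
\lambda(\epsilon)=\min\left\{\frac{\langle\eta'^2\rangle/4+\langle r_\epsilon^3\eta^2\rangle}{\langle\eta^2\rangle-\langle\eta\rangle^2}\ :\ \langle r_\epsilon^2\eta\rangle=0\right\}>0 .
$$

By Step 1, $\lambda(1)=1$ and the null vector is the minimizer at $\epsilon=1$. Minimizers satisfy Neumann conditions and

$$
-\tfrac14\eta''+(r_\epsilon^3-\lambda)\eta=f\equiv mr_\epsilon^2-\lambda\langle\eta\rangle .
$$

Averaging this equation gives $m\langle r_\epsilon^2\rangle=\langle r_\epsilon^3\eta\rangle$.

Call $\eta$ *ordered* if, for some interior point $\varphi_0$, it is negative on $[0,\varphi_0)$ and positive on $(\varphi_0,\ell]$, with $\eta'(\varphi_0)>0$. This condition is open in $C^1$. We show that it is also closed among nonzero minimizers with $\epsilon>0$.

A nonzero limit of ordered minimizers is nonpositive before some $\varphi_0$ and nonnegative after it. The constraint makes $\varphi_0$ interior. With $r_0=r_\epsilon(\varphi_0)$, it also gives

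$$
\langle r_\epsilon^3\eta\rangle=\langle(r_\epsilon-r_0)\,r_\epsilon^2\eta\rangle>0,\qquad\langle\eta\rangle=\langle(1-r_\epsilon^2/r_0^2)\,\eta\rangle<0 .\tag{20}
$$

Hence $m>0$ and $f>0$. At any double zero, $\eta''=-4f<0$, so no double zero lies in $[\varphi_0,\ell]$. It follows that $\eta'(\varphi_0)>0$ and $\eta>0$ on $(\varphi_0,\ell]$.

A zero in $[0,\varphi_0)$ would be double. To exclude it, define

$$
E=\tfrac18\eta'^2-\tfrac12(r_\epsilon^3-\lambda)\eta^2+f\eta,\qquad E'=r_\epsilon r_\epsilon'\,\eta\left(2m-\tfrac32r_\epsilon\eta\right).
$$

The function $E$ is nonincreasing on $[0,\varphi_0]$, and $E(\varphi_0)>0$. It therefore cannot vanish earlier, as it would at a double zero. The limit is ordered.

Now consider the set of $\epsilon$ for which the minimizer is unique up to a factor and can be chosen ordered. It contains $\epsilon=0$, where $\eta=-\cos(\pi\varphi/\ell)$. It is open, because a simple eigenfunction depends continuously on $\epsilon$.

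At a limit point $\epsilon>0$, the ordered minimizers form a nonempty, open and closed subset of the unit sphere of the eigenspace. This subset does not contain both $\eta$ and $-\eta$. The sphere is therefore disconnected, and the eigenspace is one-dimensional. The set is thus closed, and it contains $\epsilon=1$. At $\epsilon=1$, Eqs. (7) and (20) give $\delta J<0<\delta\mu$.

### C. A priori bounds

For regular states, Eq. (10) bounds $\omega$, independently of the results of this appendix. The real solution $a\cos\varphi$ of $(h-\mu)y=0$ has at most $K=\lfloor\ell/\pi\rfloor+1$ zeros on the half cell. By Sturm's theorem, $\mu$ is at most the $(K+1)$th Dirichlet eigenvalue of $h$ on any subinterval.

Choose a barrier-free subinterval and use its first $K+1$ sine functions as trial functions. Since $\int g\rho\,d\theta\le g$, this gives $\mu\le C$. The constant $C$ is independent of the barrier height and locally uniform in $n$ and $g$. If there is no barrier-free interval, the same argument applies with $C$ depending also on $\sup|V|$. We also have

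$$
\mu=\int\left(\tfrac12|\Phi_\theta|^2+V\rho+g\rho^2\right)d\theta .\tag{21}
$$

For real $n$, integrals over the ring mean $2n$ times the integral over the half cell.

*High barriers.* For square barriers, Eq. (21) shows that the mass under the barriers is at most $C/V_0$. The Cauchy-Schwarz inequality gives $\int\rho^{-1}d\theta\ge(2n\sigma)^2V_0/C$. Hence both $f_s$ and $J$ are $O(1/V_0)$.

*Compactness.* Take a sequence of regular states whose parameters $n$, $g$ and $V_0$ converge, and whose frequencies converge to some $\omega>n/2$. By Eq. (11), the currents stay bounded away from zero. Equation (21) bounds $\Phi$ in $H^1$, and the equation $h\Phi=\mu\Phi$ then bounds it in $H^2$.

After rescaling the half cells to a common length, a subsequence converges in $C^1$. The limit carries a nonzero current, so it has no nodes and is a regular state. Together with $\omega_c\ge n/2$, this shows that $\omega_c$ is upper semicontinuous in the parameters and is attained whenever $\omega_c>n/2$.
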